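\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{eg}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\M}{\overline{\mathcal M}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Landau-Ginzburg Mirror Symmetry without Invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a stable Landau-Ginzburg mirror theorem at all genera for every quasihomogeneous isolated singularity. After adding a sum of chains, any such singularity deforms, with constant weights, to an invertible polynomial. Its Saito-Givental theory is then a tensor quotient of two FJRW theories, the first taken after a mirror transformation. Each genus $g$ class with $n$ insertions is recovered from FJRW classes with $O(g+n)$ insertions.
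\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two cohomological field theories are attached to a quasihomogeneous singularity. The A-model is the theory of Fan, Jarvis, Ruan and Witten \cite{FJR}. The B-model comes from Saito's primitive forms \cite{S} in genus zero and from Givental's formula \cite{G,T} in higher genus. Both are defined for every quasihomogeneous polynomial with an isolated critical point.

The construction that relates them is much more restrictive. Berglund and H\"ubsch \cite{BH} start with an \emph{invertible} polynomial, one with as many monomials as variables, and transpose its exponents:
\[
U=\sum_{i}\prod_{j}x_j^{a_{ij}},\qquad U^T=\sum_{i}\prod_{j}x_j^{a_{ji}}.
\]
Building on Krawitz's ring isomorphism \cite{K}, He, Li, Shen and Webb \cite{HLSW} proved that the Saito-Givental theory of $U$ is the FJRW theory of $U^T$ with its maximal diagonal group, provided $U^T$ has no variable of weight $1/2$. That proviso was removed for the algebraic A-model in \cite{HPSV}. Smaller groups have been studied as well, for instance in \cite{Tu,B}. All these works concern invertible polynomials.

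Global mirror symmetry \cite{CR} reaches further. If $W$ has the same weights as an invertible $U$, one can move from $U$ to $W$ through marginal deformations and follow the B-model along the way; see \cite{MR,CI,IMRS}. However, the weights of
\begin{equation}\label{example}
W=x_1^{11}+x_1x_2^4+x_1x_3^5+x_2^2x_3^3
\end{equation}
belong to no invertible polynomial. Its family has no point at which to start.

\begin{question}\label{question}
Can the Saito-Givental theory of an arbitrary quasihomogeneous singularity be reached from FJRW theory by marginal deformation?
\end{question}

Here \emph{marginal} means that the weights stay fixed. Any singularity occurs in the unfolding of a Fermat polynomial of high degree, but that changes the grading and creates other critical points. There are two difficulties.

\begin{enumerate}
\item Finding an invertible point. We replace $W$ by a disjoint sum $W\oplus V$. Every rational number in $(0,1/2)$ is the weight of the first variable of a chain, whose exponents come from its Pierce expansion \cite{P}. Deleting that variable leaves another chain, which goes into $V$.

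\item Removing the added summand. The B-model of $W\oplus V$ is a tensor product. In high genus the classes of $V$ have positive degree, so one cannot divide by them. We first shift this factor to a semisimple point and then undo Givental's formula.
\end{enumerate}

Our main result answers Question \ref{question} after this stabilization.

\begin{theorem}\label{main}
Let $W$ be a quasihomogeneous polynomial with an isolated critical point. There are invertible polynomials $U$ and $V$, depending only on the weights of $W$, with the following property. After a mirror transformation, the FJRW classes of $U^T$ along a marginal curve are rational functions of a parameter $\lambda$. Their value at $\lambda=1$ is the tensor product of the Saito-Givental theory of $W$ with the FJRW theory of $V^T$. This identity determines the Saito-Givental theory of $W$ at all genera.
\end{theorem}

The precise statement is Theorem \ref{mirror}. The proof has three ingredients.
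\begin{itemize}
\item (Stabilization): $W\oplus V$ and $U$ have the same weights (Theorem \ref{stable}).
\item (Regularity): the mirror theorem at $U$ forces the B-model classes to be regular along the whole family, and their degree in $\lambda$ is $O(g+n)$ (Propositions \ref{regular} and \ref{degree}).
\item (Cancellation): the factor belonging to $V$ is removed by an explicit finite formula (Proposition \ref{cancel}).
\end{itemize}

The new point is the use of stabilization and cancellation to reach all weights. The mirror theorem of \cite{HLSW} is an essential input. The dependence of the B-model on a splitting of the Hodge filtration is treated in \cite{MR,CI,IMRS}. Milanov \cite{Mi} proved that the ancestor potential of any singularity extends across the caustic, and direct sums were related to tensor products in \cite{Ma}. We prove the versions of these facts that we need for cohomology classes.

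The theorem falls short of a complete mirror theory for non-invertible polynomials. Such a polynomial appears only on the B-side, and we do not compute its own FJRW invariants. Appendix \ref{groups} shows that stabilization works on the A-side for some symmetry groups and fails for others.

\medskip
\noindent{\bf Outline.} Section \ref{review} recalls the two models. Section \ref{results} states the results. Sections \ref{sec-stable}, \ref{sec-regular} and \ref{sec-cancel} establish the three ingredients, and Section \ref{sec-proof} combines them.

\section{A review of the A- and B-models}\label{review}

A \emph{singularity} will mean a polynomial of weight $1$, with an isolated critical point at the origin, in variables of weights $q_i\in\QQ\cap(0,1/2)$. Every quasihomogeneous isolated singularity has this form after a change of coordinates and removal of a quadratic summand \cite{S0}.

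\subsection{Cohomological field theories}
A CohFT will always have a unit $1$ and an even state space $H$ with pairing $\eta$. We write its classes as $\Omega_{g,n}:H^{\otimes n}\to H^*(\M_{g,n},\CC)$. We use three operations; see \cite{PPZ} for the last two.

The \emph{tensor product} is given by
\[
(\Omega\otimes\Omega')_{g,n}(v_1\otimes v_1',\dots,v_n\otimes v_n')=\Omega_{g,n}(v_1,\dots,v_n)\,\Omega'_{g,n}(v_1',\dots,v_n').
\]
If $p_k$ forgets the last $k$ points, the \emph{shift} by $t\in H$ is the formal series
\[
\Omega^t_{g,n}(v_1,\dots,v_n)=\sum_{k\ge0}\frac1{k!}\,p_{k*}\Omega_{g,n+k}(v_1,\dots,v_n,t,\dots,t).
\]

A series $R\in1+z\End(H)[[z]]$ is \emph{symplectic} if $R(z)R^*(-z)=1$. The CohFT $R.\Omega$ is a sum over stable graphs. Legs carry $R^{-1}(\psi)$, edges carry
\[
\frac{\eta^{-1}-(R^{-1}(\psi)\otimes R^{-1}(\psi'))\eta^{-1}}{\psi+\psi'},
\]
and a vertex of type $(h,m)$ carries
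\[
\sum_{k\geq0}\frac1{k!}\,p_{k*}\Omega_{h,m+k}(\,\cdot\,,T(\psi),\dots,T(\psi)),\qquad T(z)=z\bigl(1-R^{-1}(z)1\bigr).
\]
For fixed $(g,n)$ the sum is finite. This defines a left action of the symplectic series on CohFTs with unit.

\subsection{B-model: Saito-Givental theory}
Let $f_\lambda$ be a family of polynomials with fixed weights, polynomial in $\lambda$. Let $B\subset\CC$ be a nonempty Zariski open set on which $f_\lambda$ is a singularity. Constant families are allowed. Put
\[
F=f_\lambda+\sum_is_ix_i,\qquad \wt(s_i)=1-q_i,\quad\wt(z)=1,\quad\wt(\lambda)=0.
\]
Identify top forms with functions by means of $d^Nx$. The Jacobi algebra and the Brieskorn lattice are
\[
\JJ=\OO_B[s,x]/(\partial_1F,\dots,\partial_NF),\qquad
\HH=\OO_B[s,x,z]\Big/\sum_i(\partial_iF+z\partial_i)\OO_B[s,x,z].
\]
Locally on $B$, the module $\JJ=\HH/z\HH$ has a homogeneous basis over $\OO_B[s]$. Any homogeneous lift of it is a basis of $\HH$ over $\OO_B[s,z]$. The residue pairing $(\,,)$ on $\JJ$ is perfect. It is the leading term of Saito's higher residue pairing $K$, which is homogeneous, linear in $z$ in its first argument, and satisfies $K(\alpha,\beta)(z)=K(\beta,\alpha)(-z)$.

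Let $h=\det(\partial_i\partial_jF)$, and let $\Delta(\lambda,s)$ be the determinant of multiplication by $h$ on $\JJ$. Then $F$ is Morse exactly where $\Delta\ne0$. At such a point, formal stationary phase for $\int e^{F/z}\phi\,d^Nx$ gives a map
\[
\Phi:\HH\longrightarrow\Jac(F)[[z]],\qquad\Phi(\phi)(p)=\phi(p)+O(z),
\]
where $p$ runs over the critical points and the Gaussian factor at $p$ has been divided out. One has
\begin{equation}\label{pairing}
K(\alpha,\beta)=\sum_p\frac{\Phi(\alpha)(p,z)\,\Phi(\beta)(p,-z)}{h(p)}.
\end{equation}

\begin{definition}
A \emph{frame} over an open subset of $B$ is a weight-preserving $\OO[s]$-linear section $\sigma:\JJ\to\HH$ with $K(\sigma u,\sigma v)=(u,v)$. It may be algebraic or holomorphic in $\lambda$. The same data at a single point $(\lambda,0)$ is a \emph{good section} of $f_\lambda$.
\end{definition}

Since $x,s,z$ have positive weights, a frame satisfies $\sigma(1)=1$. At a Morse point, define $R_\sigma$ by $R_\sigma^*(z)=\Phi\circ\sigma$. It is symplectic by \eqref{pairing}. Set
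\begin{equation}\label{Bclass}
\Omega^{F,\sigma}=R_\sigma.\omega^F,\qquad
\omega^F_{g,n}(v_1,\dots,v_n)=\sum_ph(p)^{g-1}v_1(p)\cdots v_n(p).
\end{equation}

These are Givental's classes, in the following sense. A good section determines a homogeneous primitive form $\zeta$ on the miniversal unfolding, and hence a Frobenius manifold with flat coordinates $t_a$ \cite{S}. The sections $\zeta_a=z\nabla_{\partial/\partial t_a}\zeta$ form a homogeneous basis of the Brieskorn lattice, and $K(\zeta_a,\zeta_b)$ is the constant matrix of the flat metric. Givental's $R$-matrix is the stationary phase expansion of this basis \cite{G,Mi}.

\begin{lemma}\label{flat}
Fix a good section of $f_0$, where $0\in B$. Near $(\lambda,s)=(0,0)$ there are a homogeneous map $t(\lambda,s)$ to its Frobenius manifold, an isomorphism $\kappa:\Jac(f_0)\to\Jac(F)$, a function $\pi(\lambda)$ with $\pi(0)=1$, and a holomorphic frame $\sigma^\flat$ extending the good section, with the following property. Where $F$ is Morse, Givental's genus $g$ classes at $t(\lambda,s)$ are $\pi^{2g-2}\kappa^*\Omega^{F,\sigma^\flat}_{g,n}$.
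\end{lemma}

\begin{proof}
By $\CC^*$-equivariant versality, $F$ is induced from the miniversal unfolding by a homogeneous map $t$ and a homogeneous change of coordinates. Let $\kappa$ be the Kodaira-Spencer map in flat coordinates. The pullback of $\zeta$ has the weight of $d^Nx$, so it equals $\pi(\lambda)^{-1}d^Nx$.

Define $\sigma^\flat(\kappa(\partial/\partial t_a))=\pi\zeta_a$. This is a frame; it is polynomial in $s$ and $z$ by homogeneity. The series $R_{\sigma^\flat}$ is Givental's $R$-matrix. The flat metric is $\pi^{-2}(\,,)$, and rescaling a metric by $c$ multiplies the genus $g$ classes by $c^{1-g}$.
\end{proof}

For a singularity $W$ with a good section $\sigma$, we define the \emph{Saito-Givental CohFT} $\Omega^{W,\sigma}$ as the limit of \eqref{Bclass} as $s\to0$, using a frame that extends $\sigma$. Proposition \ref{exists} shows that the limit exists and does not depend on the extension. By Lemma \ref{flat}, its $\psi$-integrals are the coefficients of the total ancestor potential at the origin constructed in \cite{Mi}.

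\subsection{A-model: the mirror theorem for invertible polynomials}

\begin{theorem}[{\cite[Theorem 3.2]{HLSW}}]\label{HLSW}
Let $U$ be invertible, and suppose $U^T$ has no variable of weight $1/2$. The standard monomial basis of $\Jac(U)$ defines a good section $\sigma_U$. After rescaling, Krawitz's map identifies the Frobenius manifold of $(U,\sigma_U)$ with the FJRW Frobenius manifold of $U^T$ and its maximal diagonal group.
\end{theorem}

We write $\Lambda^{U^T}$ for this FJRW CohFT, transported to $\Jac(U)$. We multiply its genus $g$ part by $c^{1-g}$, with $c$ chosen so that its pairing is the residue pairing.

\begin{corollary}\label{classes}
Each series $(\Lambda^{U^T})^t_{g,n}$ converges near $t=0$ and equals Givental's class at semisimple points.
\end{corollary}

\begin{proof}
The shifted theory is homogeneous, and it is semisimple at the generic point of the formal Frobenius manifold. There Teleman's theorem \cite{T} identifies it with Givental's formula. The coefficients of that formula are meromorphic germs. A meromorphic germ that lies in $\CC[[t]]$ is holomorphic, because $\CC\{t\}\to\CC[[t]]$ is faithfully flat.
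\end{proof}

\section{Main results}\label{results}

A \emph{chain} is a polynomial
\begin{equation}\label{chain}
u_0^{a_0}u_1+u_1^{a_1}u_2+\dots+u_{m-1}^{a_{m-1}}u_m+u_m^{a_m},\qquad a_k\ge2.
\end{equation}
We include the Fermat case $m=0$. A disjoint sum of chains is invertible. The empty sum is allowed, and its CohFT is the trivial one.

\begin{theorem}[Stabilization]\label{stable}
For every singularity $W(x)$ there are disjoint sums of chains $V(y)$ and $U(x,y)$, depending only on the weights of $W$, such that $W\oplus V$ and $U$ have the same weights. All weights of $U$, $V$, $U^T$ and $V^T$ are less than $1/2$.
\end{theorem}

Thus
\begin{equation}\label{pencil}
f_\lambda=(1-\lambda)\,U+\lambda\,(W\oplus V)
\end{equation}
is a singularity for $\lambda$ in a Zariski open set containing $0$ and $1$.

\begin{theorem}[Stable Landau-Ginzburg Mirror Theorem]\label{mirror}
Let $W$ be a singularity and let $\sigma$ be any good section of $W$. There are holomorphic germs at $\lambda=0$, independent of $g$ and $n$, of
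\begin{itemize}
\item a mirror map $t(\lambda)$, with values in the weight one part of $\Jac(U)$,
\item a nonvanishing function $\pi(\lambda)$ and an isomorphism $\kappa(\lambda):\Jac(U)\to\Jac(f_\lambda)$,
\item a symplectic operator $Q(\lambda,z)$ on $\Jac(f_\lambda)$, polynomial in $z$,
\end{itemize}
such that the CohFT
\begin{equation}\label{Theta}
\Theta(\lambda)=Q\,.\,\Bigl(\pi^{2-2g}\,\kappa_*(\Lambda^{U^T})^{t(\lambda)}_{g,n}\Bigr)_{g,n}
\end{equation}
has the following properties.
\begin{enumerate}
\item In an algebraic basis of $\Jac(f_\lambda)$ defined at $0$ and $1$, the coefficients of $\Theta_{g,n}(\lambda)$ are rational functions, regular at $0$ and $1$, of degree at most $C(g+n)$.
\item We have $\Theta(0)=\Lambda^{U^T}$ and
\begin{equation}\label{identity}
\Theta(1)=\Omega^{W,\sigma}\otimes\Lambda^{V^T}.
\end{equation}
\item The class $\Omega^{W,\sigma}_{g,n}$ is determined by the data $t,\pi,\kappa,Q$, the Frobenius manifold of $V$, and the FJRW classes $\Lambda^{U^T}_{g',n'}$ with $g'\le g$ and $n'\le C(g+n)$.
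\end{enumerate}
The constant $C$ does not depend on $g$ or $n$.
\end{theorem}

The data $t,\pi,\kappa,Q$ come from the Brieskorn lattice of the pencil, so they involve no higher genus information. By part (1), the passage from $0$ to $1$ requires no choice of path.

\section{Stabilization}\label{sec-stable}

For a rational number $q\in(0,1/2)$ put
\[
a(q)=\lfloor1/q\rfloor,\qquad q'=1-a(q)\,q.
\]

\begin{lemma}\label{pierce}
The sequence $q,q',q'',\dots$ decreases strictly and reaches $0$. Its nonzero terms are the weights of a chain $C_q$ with exponents $a(q),a(q'),\dots$. Deleting the first monomial of $C_q$ leaves $C_{q'}$, where $C_0$ is empty. Moreover $q'<1/3$.
\end{lemma}

\begin{proof}
We have $a(q)q\le1<(a(q)+1)q$, so $0\le q'<q$. If $q\in\frac1d\mathbb Z$, every term lies in $\frac1d\mathbb Z$, so the sequence terminates. All exponents are at least $2$. The relation $a(q)q+q'=1$, applied to successive terms, says that each monomial in \eqref{chain} has weight $1$. Finally, $q>1/(a(q)+1)$ gives $q'<1/(a(q)+1)\le1/3$.
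\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
The transpose of \eqref{chain} is $u_0^{a_0}+u_0u_1^{a_1}+\dots+u_{m-1}u_m^{a_m}$. Its weights are $w_0=1/a_0$ and $w_k=(1-w_{k-1})/a_k$. They are all less than $1/2$ as soon as $a_0\ge3$.

For each $q$ we construct a chain $U_q$ and a sum of chains $V_q$, with all first exponents at least $3$, such that the weights of $U_q$ are those of $V_q$ together with one copy of $q$.

If $q\le1/3$, take $U_q=C_q$ and $V_q=C_{q'}$.

If $1/3<q<1/2$, write $q=v/d$ in lowest terms. Then $v\ge2$ and $d-v>v$, so $d-v\ge3$. Let $y$ be a new variable of weight $1/d$, and take
\[
U_q=y^{d-v}u_0+C_q,\qquad V_q=y^d\oplus C_{q'}.
\]
In both cases $C_{q'}$ is empty or has first exponent at least $3$, by Lemma \ref{pierce}.

Now put $U=\bigoplus_iU_{q_i}$ and $V=\bigoplus_iV_{q_i}$, with $x_i$ as the variable $u_0$ of $U_{q_i}$.
\end{proof}

\begin{corollary}
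Under disjoint sum, the weight systems of singularities generate the whole free abelian group on $\QQ\cap(0,1/2)$. The chains $C_q$ form a basis of this group.
\end{corollary}

\begin{proof}
The generator $[q]$ equals $[C_q]-[C_{q'}]$, so the chains span. They are independent because $q$ is the largest weight of $C_q$.
\end{proof}

\begin{eg}\upshape
The polynomial \eqref{example} has weights $(2,5,4)/22$ and Milnor number $153$. By \cite{KS}, an invertible polynomial is a disjoint sum of chains and loops. Each variable $x_i$ therefore has its own monomial $x_i^a$ or $x_i^ax_j$ with $a\ge2$, and no $x_j$ serves two other variables. For these weights the only choices for $x_2$ and $x_3$ are $x_2^4x_1$ and $x_3^5x_1$. Hence no invertible polynomial has these weights, and $V$ cannot be omitted. The construction gives
\begin{align*}
V&=y_1^{11}+y_2^{11},\\
U&=x_1^{11}+(x_2^4y_1+y_1^{11})+(x_3^5y_2+y_2^{11}),\\
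U^T&=x_1^{11}+(x_2^4+x_2y_1^{11})+(x_3^5+x_3y_2^{11}).
\end{align*}
The ranks in \eqref{identity} are $10\cdot34\cdot45=153\cdot100$.
\end{eg}

\section{Regularity}\label{sec-regular}

\subsection{Frames}

\begin{lemma}\label{frames}
Given good sections at finitely many points of $B$, there is an algebraic frame, on a Zariski open set containing these points, that extends all of them.
\end{lemma}

\begin{proof}
Over the semilocal ring of the given points, each graded piece of $\JJ/(s)$ is free. Hence $\JJ$ has a homogeneous basis there. By the Chinese remainder theorem, we can lift this basis to obtain a weight-preserving section $\sigma_0:\JJ\to\HH$ with the prescribed values.

Write $K(\sigma_0u,\sigma_0v)=(E(z)u,v)$. Then $E=1+\sum_{k\ge1}E_kz^k$ and $E^*(z)=E(-z)$. The operator $E_k$ lowers weights by $k$. Since $\JJ$ is finitely generated and has nonnegative weights, $E-1$ is nilpotent. The binomial series for $E^{-1/2}$ is therefore finite.

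Extend $\sigma_0$ linearly in $z$ and put $\sigma=\sigma_0E^{-1/2}$. Then
\[
K(\sigma u,\sigma v)=\bigl(E^{1/2}(z)u,\,E^{-1/2}(-z)v\bigr)=(u,v).
\]
At the prescribed points $E=1$, so the values there are unchanged.
\end{proof}

\begin{lemma}\label{change}
For two frames $\sigma$ and $\tau$ there is a symplectic $Q$, holomorphic in $\lambda$ and polynomial in $s$ and $z$, with $\Omega^{F,\tau}=Q.\Omega^{F,\sigma}$. It is the identity wherever $\sigma=\tau$.
\end{lemma}

\begin{proof}
Both frames extend to isometries $\JJ[z]\to\HH$. Define $Q$ by $\tau=\sigma\circ Q^*(z)$. Then $R_\tau^*=R_\sigma^*Q^*$, so $R_\tau=QR_\sigma$. The claim follows because the action in \eqref{Bclass} is a left action.
\end{proof}

\subsection{Extension across the caustic}
Fix an algebraic frame $\tau$. Shrink $B$ so that $\tau$ and a homogeneous basis of $\JJ$ are defined on all of $B$. A \emph{coefficient} of $\Omega^{F,\tau}_{g,n}$ means a component with respect to this basis and a basis of $H^*(\M_{g,n})$.

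\begin{proposition}\label{regular}
Suppose $0\in B$ and $f_0=U$ is as in Theorem \ref{HLSW}. Then every coefficient of $\Omega^{F,\tau}$ lies in $\OO(B)[s]$.
\end{proposition}

\begin{proof}
Over $\{\Delta\ne0\}$ the orderings of the critical points form a finite \'etale cover. By \eqref{Bclass}, a coefficient is a symmetric regular function on this cover. It therefore lies in $\OO(B)[s][\Delta^{-1}]$.

By Lemma \ref{flat} and Corollary \ref{classes}, each coefficient of $\Omega^{F,\sigma^\flat}$ is holomorphic near $(0,0)$. By Lemma \ref{change}, the same holds for $\tau$. It remains to show that every irreducible component of $\{\Delta=0\}$ passes through $(0,0)$.

The ring $\OO(B)[s]$ is factorial and $\Delta$ is homogeneous, so each irreducible factor $\delta$ of $\Delta$ is homogeneous. If $\delta$ had weight zero, it would depend on $\lambda$ alone, and $\Delta$ would vanish on a whole fiber $\{\lambda\}\times\CC^N$. This contradicts Sard's theorem for the gradient map of $f_\lambda$. So $\delta$ has positive weight and vanishes on $B\times\{0\}$.
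\end{proof}

\subsection{A degree bound}

\begin{proposition}\label{degree}
In the situation of Proposition \ref{regular}, the coefficients of $\Omega^{F,\tau}_{g,n}|_{s=0}$ are rational functions of $\lambda$ of degree $O(g+n)$.
\end{proposition}

\begin{proof}
Let $L$ be the finite extension of $\CC(\lambda,s)$ generated by the coordinates of the critical points. Let $S\subset L$ be the finite set consisting of
\begin{itemize}
\item $\lambda$, the $s_i$, the coordinates of the critical points, and the values $h(p)^{\pm1}$;
\item the coefficients of polynomials representing the basis of $\JJ$ and its image under $\tau$;
\item the coordinates of the idempotents of $\JJ\otimes L$ in that basis.
\end{itemize}
The coefficient of $z^k$ in a stationary phase expansion is a sum over Feynman graphs with $O(k)$ vertices and edges. Hence, for $k\ge1$, the entries of the $z^k$ coefficient of $R_\tau^{-1}$ in the idempotent basis are polynomials of degree $O(k)$ in $S$.

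A nonzero term of the graph sum \eqref{Bclass} has $O(g+n)$ vertices, edges and legs. The total order in $z$ of its $R$-factors is at most $3g-3+n$. So a coefficient $c$ of $\Omega_{g,n}^{F,\tau}$ is a polynomial over $\CC$ of degree $D=O(g+n)$ in $S$.

For $b\in\mathbb P^1$, extend the valuation $\operatorname{ord}_b$ of $\CC(\lambda)$ to $\CC(\lambda)[s]$ by taking the minimum over coefficients. Extend it further to a valuation $\nu_b$ of $L$, and put
\[
m_b=\max\bigl(0,\ \max_{u\in S}(-\nu_b(u))\bigr).
\]
Each $u\in S$ is algebraic over $\CC(\lambda,s)$, so $m_b=0$ for all but finitely many $b$. We have $\nu_b(c)\ge-Dm_b$. Since $c$ is a polynomial in $s$, the same bound holds for its constant term $c(\lambda,0)$. This function therefore has at most $D\sum_bm_b$ poles, counted with multiplicity.
\end{proof}

\section{Splitting and cancellation}\label{sec-cancel}

\subsection{Disjoint sums}

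\begin{lemma}\label{tensor}
For CohFTs $\Omega$ and $\Omega'$ with unit,
\[
(R\otimes1).(\Omega\otimes\Omega')=(R.\Omega)\otimes\Omega',\qquad
(\Omega\otimes\Omega')^{t\otimes1}=\Omega^t\otimes\Omega'.
\]
\end{lemma}

\begin{proof}
The unit axiom gives $\Omega'_{g,n+k}(\,\cdot\,,1,\dots,1)=p_k^*\Omega'_{g,n}$. The second identity now follows from the projection formula.

For the first identity, the translation vector of $R\otimes1$ is $T\otimes1$. By the same argument, each vertex term is the vertex term of $R.\Omega$ multiplied by a class of $\Omega'$. Each edge term is that of $R$ tensored with $\eta'^{-1}$. By the gluing axiom, contracting the classes of $\Omega'$ along the edges gives the pullback of $\Omega'_{g,n}$ to the boundary stratum. Apply the projection formula to the gluing map.
\end{proof}

\begin{lemma}\label{sum}
If $F$ and $F'$ are Morse, then $\Omega^{F\oplus F',\,\sigma\otimes\sigma'}=\Omega^{F,\sigma}\otimes\Omega^{F',\sigma'}$.
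\end{lemma}

\begin{proof}
Hessians and stationary phase expansions are multiplicative under disjoint sum. So $\sigma\otimes\sigma'$ is a frame by \eqref{pairing}, and
\[
\omega^{F\oplus F'}=\omega^F\otimes\omega^{F'},\qquad R_{\sigma\otimes\sigma'}=(R_\sigma\otimes1)(1\otimes R_{\sigma'}).
\]
Apply Lemma \ref{tensor} to each factor in turn.
\end{proof}

\begin{proposition}\label{exists}
For every singularity $W$ with a good section $\sigma$, the CohFT $\Omega^{W,\sigma}$ is well defined. With $V$ as in Theorem \ref{stable},
\[
\Omega^{W\oplus V,\,\sigma\otimes\sigma_V}=\Omega^{W,\sigma}\otimes\Lambda^{V^T}.
\]
\end{proposition}

\begin{proof}
Write $W_s$ and $V_{s'}$ for the deformations by linear terms. Extend $\sigma$ to a frame by Lemma \ref{frames}. For $V$ use the frame $\sigma^\flat$ of Lemma \ref{flat}.

Apply Proposition \ref{regular} to the pencil \eqref{pencil}, restrict to $\lambda=1$, and pass to the product frame by Lemma \ref{change}. By Lemma \ref{sum}, the classes
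\[
\Omega^{W_s,\sigma}\otimes\Omega^{V_{s'},\sigma^\flat}
\]
are polynomial in $(s,s')$.

Fix $s'$ so that $V_{s'}$ is Morse, and act by $1\otimes R_{\sigma^\flat}^{-1}$. The result is still polynomial in $s$, and by Lemma \ref{tensor} it is $\Omega^{W_s,\sigma}\otimes\omega^{V_{s'}}$. For $n\ge1$, inserting the idempotent of a critical point $p$ in the second factor gives $h(p)^{g-1}\Omega_{g,n}^{W_s,\sigma}$. So these classes are polynomial in $s$. The case $n=0$ follows from the unit axiom, since $p_1^*$ is injective.

Thus the limit at $s=0$ exists. By Lemma \ref{change}, it does not depend on the extension of $\sigma$. Finally, $\Omega^{V,\sigma_V}=\Lambda^{V^T}$ by Lemma \ref{flat} and Corollary \ref{classes}. Setting $s=s'=0$ gives the formula.
\end{proof}

\subsection{Cancellation}
Fix $s'$ with $V_{s'}$ Morse. Let $t'\in\Jac(V)$ be its image under the map of Lemma \ref{flat} for the constant family $V$, and identify $\Jac(V)$ with $\Jac(V_{s'})$ by $\kappa$. Put $R'=R_{\sigma^\flat}$. Let $e$ be the idempotent of a critical point $p$ of $V_{s'}$.

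\begin{proposition}\label{cancel}
Let $\Xi=\Omega^{W,\sigma}\otimes\Lambda^{V^T}$. For $n\ge1$,
\begin{equation}\label{recover}
\Omega^{W,\sigma}_{g,n}(v_1,\dots,v_n)=h(p)^{1-g}\,\Bigl[(1\otimes R'^{-1}).\,\Xi^{1\otimes t'}\Bigr]_{g,n}(v_1\otimes e,\dots,v_n\otimes e).
\end{equation}
The right side involves only the classes $\Xi_{g',n'}$ with $g'\le g$ and $n'=O(g+n)$.
\end{proposition}

\begin{proof}
The parameters $s'$ have positive weights, so $t'$ has components only in weights at most $1-\epsilon$, for some $\epsilon>0$. On homogeneous insertions $w_i$, the class $\Lambda^{V^T}_{g,n}$ has complex degree $\hat c\,(g-1)+\sum_i\wt(w_i)$, where $\hat c$ is the central charge \cite{FJR}. Each insertion of $t'$ followed by pushforward lowers this degree by at least $\epsilon$. So only terms with $O(g+n)$ extra points contribute to the shift.

In particular, the identity $(\Lambda^{V^T})^{t'}=R'.\omega^{V_{s'}}$ of Corollary \ref{classes} is algebraic in $s'$ and holds at every Morse point. Lemma \ref{tensor} now gives
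\[
(1\otimes R'^{-1}).\,\Xi^{1\otimes t'}=\Omega^{W,\sigma}\otimes\omega^{V_{s'}}.
\]
Since $\omega^{V_{s'}}_{g,n}(e,\dots,e)=h(p)^{g-1}$, formula \eqref{recover} follows. The action of $1\otimes R'^{-1}$ uses only vertices of genus at most $g$ with $O(g+n)$ points.
\end{proof}

\section{A proof of Theorem \ref{mirror}}\label{sec-proof}

By Theorem \ref{stable}, Theorem \ref{HLSW} applies to both $U$ and $V$. By Lemma \ref{frames}, the pencil \eqref{pencil} has an algebraic frame $\tau$ extending $\sigma_U$ at $\lambda=0$ and $\sigma\otimes\sigma_V$ at $\lambda=1$.

Let $t,\pi,\kappa,\sigma^\flat$ be given by Lemma \ref{flat} at $(U,\sigma_U)$. Let $Q$ be the operator of Lemma \ref{change} from $\sigma^\flat$ to $\tau$. Corollary \ref{classes} gives, at Morse points near $(0,0)$,
\[
\Omega^{F,\tau}=Q\,.\,\Bigl(\pi^{2-2g}\,\kappa_*(\Lambda^{U^T})_{g,n}^{t(\lambda,s)}\Bigr)_{g,n}.
\]
Each class on either side is holomorphic near $(0,0)$, so we may set $s=0$. By homogeneity, only the flat coordinates of weight zero survive in $t(\lambda,0)$. These are dual to the weight one part of $\Jac(U)$. With all the data restricted to $s=0$, we obtain
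\[
\Theta(\lambda)=\Omega^{F,\tau}\big|_{s=0}.
\]

Part (1) now follows from Propositions \ref{regular} and \ref{degree}.

At $\lambda=0$ we have $t=0$, $\pi=1$, $\kappa=1$ and $Q=1$, so $\Theta(0)=\Lambda^{U^T}$. At $\lambda=1$ the value is $\Omega^{W\oplus V,\,\sigma\otimes\sigma_V}$. Proposition \ref{exists} gives \eqref{identity}, which proves part (2).

For part (3), we may assume $n\ge1$ by the unit axiom. Proposition \ref{cancel} expresses $\Omega^{W,\sigma}_{g,n}$ through classes $\Theta_{g',n'}(1)$ with $g'\le g$ and $n'=O(g+n)$. A rational function of degree at most $D$ that is regular at $0$ is determined by its first $2D+1$ Taylor coefficients. By part (1), we therefore need only $O(g+n)$ Taylor coefficients of each $\Theta_{g',n'}(\lambda)$. Since $t(0)=0$, formula \eqref{Theta} computes these from classes of $\Lambda^{U^T}$ of genus at most $g$ with $O(g+n)$ points. \qed

\appendix
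\section{Stabilization with a symmetry group}\label{groups}

Let $G$ be a group of diagonal symmetries of $W$ containing $J=(e^{2\pi\sqrt{-1}\,q_i})_i$. Call $(W,G)$ \emph{stably invertible} if there are a singularity $V(y)$, an invertible polynomial $U(x,y)$ with the weights of $W\oplus V$, and a diagonal action of $G$ on $y$ such that $J$ acts through the weights and $U,V$ are invariant. In that case \eqref{pencil} is a $G$-invariant family. By deformation invariance \cite[Theorem 4.1.8]{FJR}, the pairs $(W\oplus V,G)$ and $(U,G)$ have isomorphic FJRW theories. The second pair has a Berglund-H\"ubsch-Krawitz dual.

\begin{proposition}
\begin{enumerate}
\item The pair $(W,\langle J\rangle)$ is always stably invertible.
\item If every variable of $W$ is the first variable of a chain formed from monomials of $W$, then $(W,G)$ is stably invertible for every $G$.
\item Some pairs $(W,G)$ are not stably invertible.
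\end{enumerate}
\end{proposition}

\begin{proof}
(1) The denominators of all weights introduced in Section \ref{sec-stable} divide the order of $J$.

(2) For each $x_i$, take a chain of monomials of $W$ starting at $x_i$. Replace its other variables by new ones with the same weights and characters. Let $U$ be the sum of these chains, and obtain $V$ by deleting their first monomials.

(3) Let $P(u)=u_1^2u_2+u_2^2u_3+u_3^2u_4+u_4^2u_1$ and
\[
W(u,v)=P(u+v)+P(u-v).
\]
This is a singularity with all weights $1/3$, and it is even in $v$. Fix a primitive fifth root of unity $\xi$. Let $G$ be generated by $J$ and
\[
\gamma:\quad u_k\mapsto\xi^{(-2)^{k-1}}u_k,\qquad v_k\mapsto-\xi^{(-2)^{k-1}}v_k.
\]
Suppose that $U$ exists. The monomial of $U$ belonging to a variable $w$ of weight $1/3$ is $w^3$ or $w^2w'$. In the second case $w'$ has weight $1/3$, and its $\gamma$-eigenvalue is the $(-2)$nd power of that of $w$.

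Follow the steps $w\mapsto w'$ from $v_1$. The first eigenvalue has order $10$ and all later ones have order $5$. So the sequence never reaches an invariant cube and never returns to $v_1$. Hence $v_1$ lies in neither a chain nor a loop, contrary to \cite{KS}.
\end{proof}

\end{document}
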